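\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorema}{Theorem}
\renewcommand\thetheorema{\Alph{theorema}}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{dfn}{Definition}
\theoremstyle{remark}
\newtheorem{rk}{Remark}

\newcommand\C{{\mathbb C}}
\newcommand\R{{\mathbb R}}
\newcommand\g{\mathfrak g}
\newcommand\h{\mathfrak h}
\newcommand\fa{\mathfrak a}
\newcommand\fk{\mathfrak k}
\newcommand\fl{\mathfrak l}
\newcommand\fp{\mathfrak p}
\newcommand\fs{\mathfrak s}
\newcommand\fu{\mathfrak u}
\newcommand\fz{\mathfrak z}
\newcommand\gl{\mathfrak{gl}}
\newcommand\fsl{\mathfrak{sl}}
\newcommand\fsp{\mathfrak{sp}}
\newcommand\st{\mathfrak{st}}
\newcommand\sym{\mathfrak{sym}}
\newcommand\La{\Lambda}
\newcommand\oo{\omega}
\newcommand\e{\varepsilon}
\newcommand\ot{\otimes}
\newcommand\we{\wedge}
\newcommand\p{\partial}
\newcommand\op[1]{\operatorname{#1}}

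\begin{document}

\title{Maximal symmetry of non-degenerate\\ almost complex structures in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An almost complex structure in dimension $2n\ge8$, whose Nijenhuis tensor is surjective at one point, is shown to have at most $n^2-2n+7$ independent infinitesimal symmetries. The bound is attained for every $n$, and we find all maximal models: there is one for even $n$ and there are three for odd $n$. We also prove that the symmetry algebra is finite-dimensional under a much weaker condition, the absence of local holomorphic functions.%
\footnote{MSC numbers: 32Q60, 53C15; 53C30, 17B40.\\
Keywords: almost complex structure, Nijenhuis tensor, symmetry algebra, maximal model, holomorphic function.}
\end{abstract}

\section*{Introduction and Results}

Throughout, $M$ is a connected smooth manifold of dimension $2n$ with an almost complex structure $J$. Its Nijenhuis tensor is
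$$
N_J(X,Y)=[JX,JY]-J[X,JY]-J[JX,Y]-[X,Y],
$$
and $\sym(M,J)$ is the Lie algebra of vector fields preserving $J$. For $n\ge3$ the structure is \emph{non-degenerate} at $x$ if the values of $N_J$ span $T_xM$. Such structures are plentiful: they obey an h-principle \cite{CPS}.

Kruglikov \cite{K} proved that a non-degenerate structure has a finite-dimensional symmetry algebra, of dimension less than $2(n^2+n)$. He obtained the exact maximum $14$ for $n=3$, and the maximum $4$ for $n=2$ when the distribution $\op{Im}N_J$ is non-integrable. These two dimensions were studied further in \cite{AKW,KW,BM}. In particular, Kruglikov and Winther \cite{KW} showed that for $n=3$ the next value after $14$ is $10$. To our knowledge the maximum has not been determined for any $n\ge4$.

We improve both the hypothesis and the conclusion of Kruglikov's theorem. Let $D_1$ be the sheaf of vector fields of type $(0,1)$, and put $D_{j+1}=D_j+[D_1,D_j]$. Non-degeneracy at $x$ means that $D_2(x)=T_x^\C M$.

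\begin{theorema}\label{thA}
Suppose that $D_r(x)=T^\C_xM$ for some point $x$ and some $r$. Then a symmetry is determined by its $(r-1)$-jet at $x$, and $\dim\sym(M,J)\le n\,2^{n+1}$.

If $\sym(M,J)$ is infinite-dimensional, then every point of an open dense subset of $M$ has a neighborhood that admits a pseudoholomorphic submersion to $\C$.
\end{theorema}

This contains both cases of the criterion in \cite{K}, since for $n=2$ and $N_J\ne0$ the fibers of such a submersion integrate $\op{Im}N_J$. It also confirms in general the principle, put forward in \cite{K}, that an infinite symmetry algebra is accompanied by a pseudoholomorphic foliation. The link between brackets of $(0,1)$-fields and holomorphic functions is classical, see \cite{Mu}.

Our main result is the optimal bound in all the remaining dimensions.

\begin{theorema}\label{thB}
Let $n\ge4$, and let $J$ be non-degenerate at some point. Then
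$$
\dim\sym(M,J)\le n^2-2n+7 .
$$
For every $n\ge4$ there is an everywhere non-degenerate structure whose automorphism group has this dimension.
\end{theorema}

The theorem applies to any connected neighborhood of the point, so it bounds the local symmetries as well. For $n=3$ the formula gives the sub-maximal value $10$. Thus the $G_2$-invariant structures are the only ones that exceed it.

The maximal models are domains in $\C P^n$, on which the standard complex structure is reversed along a field of complex lines. This reversal is the construction of Eells and Salamon \cite{ES}; for non-degeneracy of such structures on twistor spaces see \cite{CGR}. We apply it to a degenerate skew form and obtain a manifold $M^n_\R$ for every $n$, and two more manifolds $M^n_\pm$ for odd $n$. For $n=3$ these are the three sub-maximal spaces of \cite{KW}.

\begin{theorema}\label{thC}
Let $n\ge4$. If $\dim\sym(M,J)=n^2-2n+7$, then near every point of non-degeneracy $(M,J)$ is locally isomorphic to exactly one of the models: $M^n_\R$ for even $n$, and $M^n_\R$, $M^n_+$ or $M^n_-$ for odd $n$.

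If $J$ is everywhere non-degenerate and $\dim\op{Aut}(M,J)=n^2-2n+7$, then $(M,J)$ is globally isomorphic to one of the models. In particular, $M$ is not compact.
\end{theorema}

The general scheme is that of \cite{K,KW}: bound the stabilizer of the Nijenhuis tensor, then rebuild the symmetry algebra from its isotropy. In dimension 6 the first step uses a list of normal forms. We have no such list for $n\ge4$, and use instead that the stabilizer acts faithfully on an $n$-dimensional space of 2-forms.

Theorem \ref{thA} is proved in \S\ref{S2}. The bound for the stabilizer is Theorem \ref{T1}, whose proof occupies \S\ref{S3}, \S\ref{S4} and the appendices. Theorem \ref{thB} is deduced in \S\ref{S5}, and Theorem \ref{thC} in \S\ref{S6}.

\section{Background: The Lie equation and its symbol}\label{S1}

Let $Z_1,\dots,Z_n$ be a local frame of $T^{1,0}M$. A real field $X=\sum(u^jZ_j+\bar u^j\bar Z_j)$ is a symmetry iff $[\bar Z_i,X]^{1,0}=0$ for all $i$. For the column $u=(u^j)$ this reads
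\begin{equation}\label{Lie}
\bar Z_iu=P_iu+Q_i\bar u,\qquad 1\le i\le n,
\end{equation}
with smooth matrices $P_i,Q_i$.

The operator $\sum Z_i\bar Z_i$ has a real elliptic principal part $\Delta$, and (\ref{Lie}) gives locally $|\Delta u|\le C(|u|+|du|)$. By Aronszajn's theorem \cite{Ar}, a solution of such an inequality on a connected domain is zero if it vanishes on a non-empty open subset. Hence \emph{a symmetry is determined by its germ at any point of $M$}.

If $X,Y$ are complexified symmetries whose values at $x$ have type $(1,0)$, then
\begin{equation}\label{br}
N_J(X_x,Y_x)=4\,[X,Y]^{0,1}_x .
\end{equation}
Indeed, $[JX,Y]=[X,JY]=J[X,Y]$, so $N_J(X,Y)=[JX,JY]+[X,Y]$. It remains to expand the equality $[JX-iX,JY-iY]_x=0$.

\smallskip

Now let $T$ be a complex vector space of dimension $n$. A \emph{non-degenerate tensor} on $T$ is a skew map $N:T\times T\to T$, antilinear in each argument, whose values span $T$. For subspaces $F,F'$ we write $N(F,F')$ for the span of the corresponding values. The stabilizer of $N$ is the real Lie algebra
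$$
\h=\h(N)=\{f\in\gl(T,\C):\ fN(\xi,\eta)=N(f\xi,\eta)+N(\xi,f\eta)\}.
$$
The linear part of a symmetry vanishing at $x$ lies in $\h(N_J|_x)$.

Put $V=T$ and $U=\bar T$, so that $T\ot_\R\C=V\oplus U$. Then $N$ gives two complex linear surjections
$$
N:\La^2V\to U,\qquad N':\La^2U\to V .
$$
The complexification $\fk=\h\ot\C$ is the Lie algebra of the stabilizer of $(N,N')$ in $GL(V)\times GL(U)$. The conjugation of $\fk$ interchanges its representations $V$ and $U$. In particular, they have the same invariant subspaces.

We add to $\fk$ the element $\mathbf 1$ that acts by $1$ on $V$ and by $2$ on $U$, and put
$$
\fp=\fk\oplus\C\mathbf 1,\qquad S=N^*(U^*)\subset\La^2V^*,\qquad c=n^2-\dim_\C\fp=n^2-1-\dim_\R\h .
$$
The map $N:\La^2V\to U$ is $\fp$-equivariant, $S\simeq U^*$ is an $n$-dimensional submodule, and the image of $\fp$ in $\gl(V)$ is algebraic.

\begin{lem}\label{L1}
The algebra $\fp$ acts faithfully on each of $V$, $U$ and $S$.
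\end{lem}

\begin{proof}
An element trivial on $V$ is trivial on $U$, since $N$ is onto. Let $k+t\mathbf 1$, $k\in\fk$, be trivial on $U$. Then $k$ acts by $-2t$ on $U$, hence by $-4t$ on $V$, hence by $-8t$ on $U$. So $t=0$ and $k=0$.
\end{proof}

Thus $c$ is the codimension of $\fp$ both in $\gl(V)$ and in $\gl(U)$.

\section{Finiteness in the absence of holomorphic functions}\label{S2}

\begin{proof}[Proof of Theorem \ref{thA}]
For a word $I=(i_1,\dots,i_k)$ write $Z_I=Z_{i_1}\cdots Z_{i_k}$. Let $u$ solve (\ref{Lie}). Denote by $\mathcal M_{k,l}$ the module over smooth functions spanned by the components of $Z_Iu$, $0\le|I|\le k$, and of $\bar Z_I\bar u$, $0\le|I|\le l$.

The conjugate of (\ref{Lie}) gives $Z_j\mathcal M_{k,0}\subset\mathcal M_{k+1,0}$. Starting from (\ref{Lie}) and using
$$
\bar Z_iZ_jZ_Iu=Z_j\bar Z_iZ_Iu+[\bar Z_i,Z_j]Z_Iu,
$$
we get by induction that $\bar Z_iZ_Iu$ has components in $\mathcal M_{|I|,0}$. Hence $\bar Z_i\mathcal M_{k,l}\subset\mathcal M_{k,l+1}$. A section $Y$ of $D_j$ is a combination of words of length at most $j$ in the $\bar Z_i$. Therefore, componentwise,
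\begin{equation}\label{mod}
Y Z_Iu\in\mathcal M_{|I|,\,j-1}\qquad(Y\in D_j).
\end{equation}

Near $x$ every complex vector field is a section of $D_r$. Let $F$ be the column of all $Z_Iu$ and $\bar Z_I\bar u$ with $|I|\le r-1$. By (\ref{mod}) and its conjugate, $dF=\Theta F$ for a matrix $\Theta$ of smooth 1-forms. So $F(x)=0$ implies $u=0$ near $x$, and then the symmetry vanishes on $M$.

To estimate the dimension, move $x$ to a nearby point around which $D_1,\dots,D_r$ have constant ranks. These ranks increase strictly until they reach $2n$, so $\dim D_k(x)\ge\min(2n,n+k-1)$. Suppose that $u$ vanishes at $x$ to order exactly $k\ge1$, and let $u_k$ be its leading term, a homogeneous polynomial on $T_x^\C M$. By (\ref{Lie}) it is constant along $D_1(x)$. By (\ref{mod}) with $|I|=k-1$ and $j=k$, it is then constant along $D_k(x)$. Thus $k\le n$, and each component of $u_k$ is a form of degree $k$ in at most $n-k+1$ fixed variables. The space of such forms has complex dimension at most $\binom nk$. Consequently
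$$
\dim\sym(M,J)\le 2n\sum_{k=0}^n\binom nk=n\,2^{n+1}.
$$

Finally, let $\sym(M,J)$ be infinite-dimensional. Then $D=\bigcup D_j$ has rank less than $2n$ everywhere. The rank is locally constant on an open dense set, and there $D$ is an involutive subbundle with $D+\bar D=T^\C M$. By the complex Frobenius theorem \cite{Ni}, the annihilator of such a subbundle is locally spanned by differentials of functions. These functions are holomorphic because $D\supset T^{0,1}M$. Any of them with non-zero differential is the required submersion.
\end{proof}

The case $r=2$ gives the inequality used in \cite{K}: at a point $x$ of non-degeneracy
\begin{equation}\label{est}
\dim\sym(M,J)\le 2n+\dim\h(N_J|_x).
\end{equation}
In the case of equality, the symmetry algebra is transitive at $x$ and its isotropy is all of $\h(N_J|_x)$.

\section{Nijenhuis tensors with the largest stabilizer}\label{S3}

Let $\oo$ be a complex 2-form of rank $2s$ on a space $H$ of dimension $m$. We denote by $\st(\oo)\subset\gl(H)$ the subalgebra annihilating $\oo$. If $H=H'\oplus R$ with $R=\op{Ker}\oo$, then
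\begin{equation}\label{st}
\begin{gathered}
\st(\oo)=(\fsp(H')\oplus\gl(R))\ltimes\op{Hom}(H',R),\\
\dim\st(\oo)=s(2s+1)+m(m-2s).
\end{gathered}
\end{equation}
For fixed $m$ this dimension strictly decreases as the rank grows.

\begin{theorem}\label{T1}
Let $N$ be a non-degenerate tensor and $n\ge4$. Then
$$
\dim\h(N)\le n^2-4n+7 .
$$
In the case of equality there is a splitting $T=\C e\oplus H$ such that
\begin{equation}\label{nf}
N(e,h)=Ah,\qquad N(h,h')=\overline{\oo(h,h')}\,e\qquad(h,h'\in H).
\end{equation}
Here $A:H\to H$ is antilinear, $A^2=\e=\pm1$, and $\oo\in\La^2H^*$ has rank $2$. Moreover $\h=\R\zeta\oplus\fa$, where $\zeta e=2ie$, $\zeta|_H=-i$, and $\fa$ is a real form of $\st(\oo)$ acting trivially on $e$.
\end{theorem}

We divide the tensors into two classes.

\begin{dfn}
A non-degenerate tensor $N$ is \emph{special} if $\dim N(H,H)\le1$ for some complex hyperplane $H\subset T$.
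\end{dfn}

If $H=\op{Ker}\theta$, then $S\cap(\theta\we V^*)$ has dimension $n-\dim N(H,H)$, while $\dim(\theta\we V^*)=n-1$. So $N$ is special iff $S\supset\theta\we V^*$ for some $\theta\ne0$, and then $\ell=N(H,H)$ is a line. Two different spaces $\theta\we V^*$ span a space of dimension $2n-3>n$. Hence $H$ is unique, and both $H$ and $\ell$ are invariant.

\begin{proof}[Proof of Theorem \ref{T1} for special tensors]
Choose $e\notin H$. Since $N$ is onto, the antilinear map
$$
A:H\to T/\ell,\qquad Ah=N(e,h)\bmod\ell,
$$
is bijective.

\smallskip
(i) \emph{Let $\ell\not\subset H$.} Take $e\in\ell$ and identify $T/\ell=H$. Then
$$
N(e,h)=Ah+\overline{\varphi(h)}\,e,\qquad N(h,h')=\overline{\oo(h,h')}\,e
$$
with $\varphi\in H^*$ and $\oo\ne0$. Let $f\in\h$, $fe=\lambda e$, $F=f|_H$. The first relation gives $F=\bar\lambda+AFA^{-1}$. Taking real traces we get $\lambda=2it$ with $t\in\R$. The two relations now show that $F+it$ commutes with $A$ and annihilates $\oo$. Thus $\h\subset\R\zeta\oplus\fa$, where $\fa=\{F\in\st(\oo):FA=AF\}$.

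Since $A$ is antilinear and invertible, $\fa\cap i\fa=0$. By (\ref{st}) with $m=n-1$,
$$
\dim\h\le1+\dim_\C\st(\oo)\le 4+(n-1)(n-3)=n^2-4n+7 .
$$
Suppose that equality holds. Then $\oo$ has rank 2, $\fa$ is a real form of $\st(\oo)$, and $\zeta\in\h$. The last fact forces $\varphi=0$. The linear operator $A^2$ commutes with $\st(\oo)$, so it is a scalar by (\ref{st}). This scalar is real because it commutes with $A$. Rescaling $e$ we get (\ref{nf}).

\smallskip
(ii) \emph{Let $\ell\subset H$.} We claim that $\dim\h\le n^2-4n+6$, that is $c\ge4n-7$.

Let $\rho:H\to T/\ell$ be the projection and put $B=A^{-1}\rho$. This is an antilinear operator on $H$ with kernel $\ell$. Automorphisms of $N$ preserve it up to a scalar factor, so the kernels and images of its powers are invariant.

Write $H=H_0\oplus H_1$, where $B$ is nilpotent on $H_0$ and bijective on $H_1$. Let $T_0\subset T$ be the preimage of $AH_0$. Since $AH_1=\rho H_1$ and $\rho H_0\subset AH_0$, we obtain an invariant splitting $T=T_0\oplus H_1$ in which $H_0$ is a hyperplane of $T_0$. As $\op{Ker}B$ is a line, the spaces $\op{Ker}B^j$ form a complete flag in $H_0$. So, with $t=\dim T_0\ge2$,
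$$
c\ge 2t(n-t)+\tfrac12t(t-1).
$$
For $t\le n-2$ the right side is at least $4(n-2)+1$. For $t=n-1$ it equals $4n-7+\frac12(n-3)(n-4)$.

There remains $t=n$. Then $\h$ preserves the complete flag $F_j=\op{Ker}B^j$ ($j<n$), $F_n=T$, and $AF_j=F_{j+1}/\ell$ for $j<n$. Hence the diagonal entries of $f\in\h$ satisfy $\lambda_{j+1}=\bar\lambda_j+\bar\lambda_n$, and all of them are determined by $\lambda_n$. Therefore $\dim\h\le2+\dim_\C\fu$, where $\fu\subset\fk$ is the complexification of the strictly triangular part of $\h$.

We have $\dim\fu\le\binom n2-2$. For $n\ge5$ this is Lemma \ref{LU} of Appendix \ref{SA}. If it fails for $n=4$, then $\fu$ has codimension at most 1 in the strictly triangular algebra. So it contains the derived algebra, which consists of all operators lowering the flag by two steps. The kernel of $N|_{H\times H}$ is an invariant line $\C v$. It is annihilated by $\fu$, whence $v\in F_2$ and $v\ot\theta\in\fu$. But $v\ot\theta$ acts trivially on $U$ because $N(v,H)=0$. This contradicts Lemma \ref{L1}.

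Thus $\dim\h\le\binom n2\le n^2-4n+6$.
\end{proof}

\section{Non-special Nijenhuis tensors}\label{S4}

The following statement completes the proof of Theorem \ref{T1}.

\begin{theorem}\label{T2}
If $n\ge4$ and a non-degenerate tensor $N$ is not special, then $c\ge4n-7$. Equivalently, $\dim\fp\le n^2-4n+7$.
\end{theorem}

In this section $N$ is not special, and $W$ is the 2-dimensional $\fsl_2$-module, with invariant skew form $\langle\,,\rangle$. We begin with the principal case.

\begin{lem}\label{L2}
Suppose that $\fp$ contains a subalgebra $\fl\simeq\fsl_2$ such that $V=W\oplus V'$ and $U=W\oplus U'$, with $V'$ and $U'$ trivial. Then $c\ge4n-7$.
\end{lem}

\begin{proof}
Put $m=n-2$; we must show that $c\ge4m+1$. By equivariance,
$$
N(w,w')=\langle w,w'\rangle u_0,\qquad N(v,w)=\theta(v)w,\qquad N(V',V')\subset U'
$$
for $w,w'\in W$ and $v\in V'$. Here $u_0\in U'$, and $\theta\in V'^*$ is non-zero because $N$ is onto. Let $K=\op{Ker}\theta\subset V'$. As $N$ is not special, the hyperplane $W\oplus K$ gives
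\begin{equation}\label{ns}
\dim\bigl(N(K,K)+\C u_0\bigr)\ge2 .
\end{equation}

The isotypic decomposition of $\fp\subset\gl(V)$ under $\fl$ is
$$
\fp=\fl\oplus(W\ot Y)\oplus\fp_0,\qquad Y\subset V'\oplus V'^*,\quad \fp_0\subset\C\oplus\gl(V').
$$
The element $w\ot(p,\pi)$ acts on $V$ by $w'\mapsto\langle w,w'\rangle p$, $v\mapsto\pi(v)w$. It acts on $U$ by the same formulae with a pair $(q,\kappa)\in U'\oplus U'^*$. The map $(p,\pi)\mapsto(q,\kappa)$ is linear, and it is injective by Lemma \ref{L1}. Equivariance of $N$ on $V'\times W$ and on $V'\times V'$ gives
\begin{align}
\theta(v)\,q&=\pi(v)\,u_0+N(v,p),\label{e1}\\
\kappa(N(v,v'))&=\theta(v)\pi(v')-\pi(v)\theta(v').\label{e2}
\end{align}

Let $P\subset V'$ be the projection of $Y$, and $\Pi=\{\pi:(0,\pi)\in Y\}$. Put
$$
\mu=\dim(P\cap K),\qquad \eta=\dim P-\mu\in\{0,1\},\qquad a=\dim\Pi .
$$
If $c_0$ is the codimension of $\fp_0$ in $\C\oplus\gl(V')$, then
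\begin{equation}\label{c0}
c=2(2m-\mu-\eta-a)+c_0 .
\end{equation}
The skew map $N|_{K\times K}\bmod u_0$ is non-zero by (\ref{ns}), so its kernel has codimension at least 2 in $K$. By (\ref{e1}) this kernel contains $P\cap K$. Hence $m-1-\mu\ge2$.

The algebra $\fp_0$ preserves $K$, $P$ and $\Pi$. Preservation of the flag $P\cap K\subset K$ imposes $m-1+\mu(m-1-\mu)\ge m-1+2\mu$ conditions. The stabilizer of this flag contains $\op{Hom}(V'/K,K)$. If $Z\subset V'$ is a subspace not contained in $K$, then only the part $\op{Hom}(V'/K,K\cap Z)$ of this space preserves $Z$. Therefore
\begin{equation}\label{c1}
c_0\ge m-1+2\mu+\op{codim}Z\quad\text{for every invariant }Z\not\subset K .
\end{equation}

\emph{Let $u_0=0$.} Then $N(V',V')=U'$. Suppose that $(p,\pi)\in Y$ has $\theta(p)\ne0$. Equation (\ref{e1}) with $v=p$ gives $q=0$, and so $N(V',p)=0$. Equation (\ref{e2}) with $v=p$ gives $\pi\in\C\theta$, and so $\kappa=0$. This contradicts injectivity. Hence $\eta=0$.

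For $\pi\in\Pi$ we have $q=0$, so the map $\pi\mapsto\kappa$ is injective. By (\ref{e2}) it follows that $\theta\notin\Pi$. Also $\kappa$ annihilates $N(K,K)$, so $a\le m-2$ by (\ref{ns}). Take $Z=\op{Ann}\Pi$ in (\ref{c1}). Then (\ref{c0}) yields $c\ge5m-1-a\ge4m+1$.

\emph{Let $u_0\ne0$.} Equation (\ref{e1}) with $p=0$ and $v\in K$ shows that $\Pi\subset\C\theta$, so $a\le1$. In (\ref{c1}) take $Z=P$ if $\eta=1$, and $Z=V'$ otherwise. Then $\op{codim}Z\ge2\eta$, and $c\ge5m-3$. This suffices for $m\ge4$.

In the remaining case $m=3$ we have $\mu=0$ and $\dim K=2$. By (\ref{ns}), $N(K,K)$ and $\C u_0$ are two different invariant lines in $U'$. Since $\fp_0$ acts faithfully on $U$, this gives $\dim\fp_0\le1+5$, that is $c_0\ge4$. If there were $p\in P\setminus K$, then $N(K,p)\subset\C u_0$ by (\ref{e1}), and the two lines would span the 3-dimensional space $U'$. Hence $\eta=0$ and $c\ge10+4>4m+1$.
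\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $\fs$ be the complexification of a Levi subalgebra of $\h$. Since $\fp\subset\gl(V)$ is algebraic, $\fp=(\fs\oplus\fz)\ltimes\fu$. Here $\fz$ is diagonalizable and commutes with $\fs$, and the ideal $\fu$ consists of nilpotent operators \cite{OV}.

Split a composition series of $V$ under $\fs\oplus\fz$. This gives $V=\bigoplus V_i$, where each $V_i$ is $\fs$-irreducible, $\fz$ is scalar on it, and $\fu$ is strictly block-triangular. There is a similar decomposition of $U$. Put $\nu(d)=\frac12d(d+1)-1$. Counting the blocks we obtain
\begin{equation}\label{def}
\dim\fp\le\tfrac12n(n+1)-\delta,\qquad\text{where }\ \delta=\sum\nu(\dim V_i)-\dim\fs .
\end{equation}

Call a $d$-dimensional representation of a simple Lie algebra \emph{standard} if $d\ge2$ and the image is $\fsl_d$ or $\fsp_d$. There are two possibilities.

\smallskip
(i) \emph{For some simple ideal $\fs_1\subset\fs$, the module $V$ is the sum of one standard module and a trivial module.}

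Let $\fl\subset\fs_1$ be the subalgebra $\fsl_2$ of a long root. Then $V=W\oplus V^{\fl}$. Since $U$ is a faithful quotient of $\La^2V$, we have $U=kW\oplus U^{\fl}$ with $k\ge1$. By Lemma \ref{L2} we may assume $k\ge2$.

For the conjugate ideal $\fs_2=\bar\fs_1$, the module $U$ is the sum of a standard module and a trivial one. Hence $\fs_2\ne\fs_1$. By Schur's lemma $\fs_2$ acts trivially on the standard $\fs_1$-summand of $V$, and $\fs_1$ acts trivially on the standard $\fs_2$-summand of $U$.

Write $U=U_1\oplus U_0$, where $U_0=U^{\fs_1}$ and $U_1$ is the sum of the non-trivial $\fs_1$-summands. Then $s=\dim U_1\ge2k\ge4$, and $\dim V^{\fs_2}=n-s$ by conjugation. The ideal $\fs_2$ acts trivially on $W\subset V$ and on $U_1$. So the submodule $kW\subset U$ equals $N(W,V^{\fl}\cap V^{\fs_2})$. This gives $k\le n-s-2$, whence $n-s\ge4$.

We now count conditions on $\fp\subset\gl(U)$. Each irreducible block of $U$ lies in $U_0$ or in $U_1$. By block-triangularity, the projection of $\fp$ to $\op{Hom}(U_0,U_1)\oplus\op{Hom}(U_1,U_0)$ has codimension at least $s(n-s)$. Next, the $\fl$-module $S^2W$ occurs $k^2$ times in $\gl(U_1)$, but only once in $\fp\subset\gl(V)$. These conditions concern different summands of $\gl(U)$, so
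$$
c\ge s(n-s)+3(k^2-1)\ge4(n-4)+9=4n-7 .
$$

(ii) \emph{No simple ideal has this property} (this includes $\fs=0$).

If a simple algebra has a non-trivial, non-standard irreducible representation of dimension $d$, then its dimension is at most $\frac12d(d-1)=\nu(d)-(d-1)$. This follows from the smallest dimensions of such representations \cite{OV}. Namely, $d\ge3$ for $\fsl_2$, $d\ge6$ for $\fsl_3$, $d\ge\binom m2$ for $\fsl_m$ with $m\ge4$, $d\ge2m+1$ for $\fsp_{2m}$, $d\ge m$ for $\mathfrak{so}_m$ with $m\ge7$, and $d\ge7,26,27,56,248$ for the exceptional algebras. An algebra with a standard representation of dimension $d$ has dimension at most $d^2-1=2\nu(d)-(d-1)$.

For each simple ideal $\fs_j$ define $\delta_j$ as in (\ref{def}), using the decomposition of $V$ under $\fs_j$ alone. This decomposition contains a non-trivial non-standard summand, or two standard summands, of some dimension $d$. In both cases
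\begin{equation}\label{dj}
\delta_j\ge d-1\ge1,
\end{equation}
and each further non-trivial summand adds at least 2 to this bound.

For $a,b\ge2$ we have
$$
\nu(ab)-a\nu(b)-b\nu(a)=\tfrac12ab(ab-a-b-1)+a+b-1>0 .
$$
Each $V_i$ is a tensor product of irreducible $\fs_j$-modules. Hence $\delta\ge\sum\delta_j$, with strict inequality if two ideals act non-trivially on the same $V_i$.

In particular $\delta\ge0$. By (\ref{def}) the theorem holds once $\delta\ge\frac12(n-2)(7-n)$, and so it holds for all $n\ge7$. The values $n=4,5,6$ are treated in Appendix \ref{SB}.
\end{proof}

\section{Projective models}\label{S5}

Let $\tau$ be an antilinear operator on $\C^{n+1}$ with $\tau^2=\pm1$. Let $\Omega$ be a complex 2-form of rank 4 such that $\Omega(\tau z,\tau z')=\overline{\Omega(z,z')}$. We use three choices of such data, each with a Hermitian form $b$ of rank 4.
\begin{itemize}
\item For $M^n_\R$: $\tau$ is the usual conjugation, $\Omega$ is real, and $b(z)=i\,\Omega(z,\tau z)$. The form $b$ has signature $(2,2)$.
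\item For $M^n_\pm$, $n$ odd: $\tau^2=-1$, and $\C^{n+1}$ is the $\Omega$-orthogonal sum of planes $\langle z_j,\tau z_j\rangle$, on which $\Omega(z_j,\tau z_j)=1,\pm1,0,\dots,0$. The form $b(z)=\Omega(z,\tau z)$ has signature $(4,0)$ or $(2,2)$ respectively.
\end{itemize}
In each case the model is the domain $\{[z]\in\C P^n:b(z)>0\}$. It deformation retracts onto $\C P^3$ or $\C P^1$, so it is connected and simply connected. For $n\ge4$ it omits the projectivization of $\op{Ker}\Omega$, so it is not compact.

At a point $[z]$ of the domain we have $\C^{n+1}=\C z\oplus\C\tau z\oplus H_z$, where $H_z$ is the $\Omega$-orthogonal complement of the first two summands. Thus
$$
T_{[z]}\C P^n=\op{Hom}(\C z,\C\tau z)\oplus\op{Hom}(\C z,H_z).
$$
Define $J$ to be $-i$ on the first summand and $i$ on the second.

\begin{theorem}\label{T3}
These structures are homogeneous and non-degenerate. For $n\ge4$ their automorphism groups and their local symmetry algebras have dimension $n^2-2n+7$, and different models are not locally isomorphic.
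\end{theorem}

\begin{proof}
The group of linear maps that commute with $\tau$ and preserve $\Omega$ acts on the model by automorphisms. Its Lie algebra $\g$ is a real form of $\st(\Omega)$ and contains no non-zero scalars. So $\g$ acts effectively, and by (\ref{st})
$$
\dim\g=10+(n+1)(n-3)=n^2-2n+7 .
$$

Fix $[z]$, and let $\Gamma_z\in\st(\Omega)$ act by $1,-1,0$ on $z$, $\tau z$, $H_z$. It defines a grading $\st(\Omega)=\g_{-2}\oplus\dots\oplus\g_2$, and the conjugation interchanges $\g_j$ and $\g_{-j}$. The line $\g_{-2}$ is $\op{Hom}(\C z,\C\tau z)$. The space $\g_{-1}$ consists of the operators
$$
X_h:\quad z\mapsto h,\qquad \tau z\mapsto0,\qquad h'\mapsto-\frac{\Omega(h,h')}{\Omega(z,\tau z)}\,\tau z\qquad(h,h'\in H_z).
$$
For $X\in\g_{-2}\oplus\g_{-1}$, the field given by $X+\bar X\in\g$ takes the value $z\mapsto Xz$ at $[z]$. Hence all orbits are open and the action is transitive. It also follows that, for the structure $J$,
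$$
T^{1,0}=\g_2\oplus\g_{-1},\qquad T^{0,1}=\g_{-2}\oplus\g_1 .
$$
We have $[\g_2,\g_{-1}]=\g_1$, because $\g_{\pm2}$ and $\Gamma_z$ span a subalgebra $\fsl_2$. We have $[\g_{-1},\g_{-1}]=\g_{-2}$, because $\Omega|_{H_z}\ne0$. By (\ref{br}), $J$ is non-degenerate.

By (\ref{est}) and Theorem \ref{T1}, $\g$ is the full symmetry algebra of every connected open subset. The Levi subalgebra of $\g$ has exactly one simple ideal of type $C_2$. This ideal is $\fsp(4,\R)$ for $M^n_\R$, the compact form $\fsp(2)$ for $M^n_+$, and $\fsp(1,1)$ for $M^n_-$. So it distinguishes the models.
\end{proof}

Theorem \ref{thB} follows from (\ref{est}) together with Theorems \ref{T1} and \ref{T3}.

\begin{rk}
For no $n\ge4$ can the condition $D_2(x)=T^\C_xM$ of Theorem \ref{thB} be relaxed to $D_3(x)=T^\C_xM$. On $\R^{2n}(x,y)$ put $q=y_1+y_2^2$, and declare the forms $dx_j+(q+i)\,dy_j$ to be of type $(1,0)$. Then $T^{0,1}$ is spanned by $Y_j=\p_{y_j}-(q+i)\p_{x_j}$, and
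$$
[Y_1,Y_2]=2y_2\p_{x_1}-\p_{x_2},\quad [Y_1,Y_j]=-\p_{x_j}\ \ (j\ge3),\quad [Y_2,[Y_1,Y_2]]=2\p_{x_1}.
$$
So $D_3=T^\C M$. The affine maps $y\mapsto Ly+y_0$ that change $q$ by an additive constant $t$ form a group of dimension $2+(n-2)(n+1)$. Each of them lifts to automorphisms by $x\mapsto Lx-tLy+x_0$, with arbitrary $x_0$. This gives $n^2>n^2-2n+7$ independent symmetries. We do not know the optimal bound under the hypothesis of Theorem \ref{thA}.
\end{rk}

\section{Maximal symmetric structures for $n\ge4$}\label{S6}

\begin{proof}[Proof of Theorem \ref{thC}]
Let $\g=\sym(M,J)$ have dimension $n^2-2n+7$, and let $x$ be a point of non-degeneracy. By (\ref{est}) and Theorem \ref{T1}, $\g$ is transitive at $x$, the tensor $N=\frac14N_J|_x$ has the form (\ref{nf}), and the isotropy is $\h=\R\zeta\oplus\fa$. The germ of $J$ is determined by the pair $(\g,\h)$ and the complex structure on $\g/\h$. We shall recover these from $(A,\oo)$.

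The element $\zeta$ is central in $\h$ and has eigenvalues $\pm i,\pm2i$ on $(\g/\h)^\C$. So $\op{ad}\zeta$ gives a grading $\g^\C=\g_{-2}\oplus\dots\oplus\g_2$ with $\g_0=\h^\C$. Identifying $T$ with $T^{1,0}$ we have
$$
\g_2=\C e,\qquad \g_{-1}=H,\qquad \g_{-2}=\C\bar e,\qquad \g_1=\bar H .
$$
The brackets with $\g_0$ are given by the isotropy representation. The algebra $\g_0=\C\zeta\oplus\st(\oo)$ acts faithfully on $H$. By (\ref{br}),
\begin{equation}\label{b1}
[e,h]=\overline{Ah},\qquad [h,h']=\oo(h,h')\,\bar e,
\end{equation}
and the conjugate relations hold. It remains to find $[e,\bar e]$ and $[\g_1,\g_{-1}]$.

Since $[\bar e,h]\in\g_{-3}=0$, we get $[[e,\bar e],h]=-[\bar e,\overline{Ah}]=-\e h$. This determines $[e,\bar e]$: it is the multiple of $\zeta$ that acts on $\g_j$ by $\e j$.

Next put $\beta(h,h')=[[e,h],h']\in\g_0$. The Jacobi identity gives
\begin{align*}
\beta(h,h')-\beta(h',h)&=[e,[h,h']],\\
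\beta(h,h')h''-\beta(h,h'')h'&=[[e,h],[h',h'']],
\end{align*}
and the right sides are already known. So two possible maps $\beta$ differ by an $\st(\oo)$-invariant element of $S^3H^*\ot H$. Write $H=W\oplus R$, where $R=\op{Ker}\oo$ and $\dim W=2$. The tensors invariant under scalings of $R$ lie in
$$
(S^3W^*\ot W)\oplus(S^2W^*\ot R^*\ot R),
$$
and this space has no non-zero $\fsl(W)$-invariants. Hence $\beta$ is unique, and $(A,\oo)$ determines the germ of $J$.

Now apply $(\op{ad}e)^2$ to the second relation in (\ref{b1}). The left side becomes $2[\overline{Ah},\overline{Ah'}]$, and the right side becomes $-2\e\,\oo(h,h')e$. Thus
\begin{equation}\label{real}
\overline{\oo(Ah,Ah')}=-\e\,\oo(h,h').
\end{equation}
If $\e=1$, then $A$ is a real structure on $H$, and $i\oo$ is a real 2-form of rank 2. Such a pair is unique up to isomorphism.

If $\e=-1$, then $A$ is a quaternionic structure on $H$, so $n$ is odd. By (\ref{real}) the subspace $R$ is $A$-invariant, so it has a complement $\langle h,Ah\rangle$. Again by (\ref{real}), the non-zero number $\oo(h,Ah)$ is real, and it can be scaled to $\pm1$. This leaves at most two pairs.

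So there is at most one germ for even $n$, and there are at most three for odd $n$. Theorem \ref{T3} supplies exactly this many, which proves the local statement.

\smallskip
Let $J$ be everywhere non-degenerate. As $\sym(M,J)$ is finite-dimensional, $\op{Aut}(M,J)$ is a Lie group whose Lie algebra consists of the complete symmetries, by the theorem of Palais (see \cite{Ko}). Suppose that its dimension is $n^2-2n+7$. Then all its orbits are open. Hence $M=\tilde G/L$, where $\tilde G$ is the simply connected group with Lie algebra $\g$ and $L$ has Lie algebra $\h$. The corresponding model is homogeneous and simply connected, so it equals $\tilde G/L^0$ and is the universal cover of $M$.

A deck transformation preserves $J$ and commutes with $\tilde G$. Fix a point $[z]$ of the model and consider the vector field given by $i\Gamma_z\in\g$, see \S\ref{S5}. Its only isolated zeros in $\C P^n$ are $[z]$ and $[\tau z]$. The eigenvalues of its linear part on $T^{1,0}$ at $[z]$ are $2i,-i,\dots,-i$. If $[\tau z]$ lies in the model, the eigenvalues there are the opposite ones, because $\Gamma_{\tau z}=-\Gamma_z$. So every deck transformation fixes $[z]$, and the covering is trivial.
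\end{proof}

\appendix

\section{Nilpotent algebras acting on 2-forms}\label{SA}

\begin{lem}\label{LU}
Let $\dim E=n\ge5$, and let $S\subset\La^2E$ have dimension $n$. Suppose that a Lie algebra $\fu$ of nilpotent operators on $E$ preserves $S$ and acts faithfully on it. Then $\dim\fu\le\binom n2-2$.
\end{lem}

\begin{proof}
Choose a basis $x_1,\dots,x_n$ in which $\fu$ is strictly upper triangular. Let $v_j$ be the dual basis, and $E_j=\langle x_1,\dots,x_j\rangle$. The operator $x\ot v$ acts on 2-forms by $\alpha\mapsto x\we\iota_v\alpha$. Put $e_{ij}=x_i\ot v_j$.

Suppose that $\fu$ has codimension at most 1 in the strictly triangular algebra. The latter is nilpotent, so $\fu$ contains its derived algebra. That is, $e_{ij}\in\fu$ for $j-i\ge2$. By faithfulness we obtain:
\begin{itemize}
\item[$(*)$] for non-zero $v\in\langle v_{n-1},v_n\rangle$, the space $\iota_vS$ is not contained in a line of $E_2$.
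\end{itemize}
Indeed, if $\iota_vS\subset\C x$ with $0\ne x\in E_2$, then $x\ot v\in\fu$ annihilates $S$.

The space $B=\iota_{v_n}S\subset E_{n-1}$ is $\fu$-invariant, and every invariant line lies in $E_2$. So $\dim B\ge2$ by $(*)$. The space $S_0=S\cap\La^2E_{n-1}$ has dimension $n-\dim B\le n-2$, and it contains $E_{n-2}\we B$. For a plane $B'\subset B$, the dimension of $E_{n-2}\we B'$ is $2n-7$ if $B'\subset E_{n-2}$, and $2n-5$ otherwise. This forces
$$
n=5,\qquad \dim B=2,\qquad B\subset E_3,\qquad S_0=\La^2E_3 .
$$
So $S$ is spanned by $\La^2E_3$ and the forms $\alpha_y=y\we x_5+\phi(y)\we x_4$, $y\in B$, for some linear map $\phi:B\to E_3$.

Let $B=E_2$. Then $e_{13}\alpha_y=e_{13}\phi(y)\we x_4$ lies in $S_0$, whence $\phi(E_2)\subset E_2$. Take an eigenvalue $\lambda$ of $\phi$ and put $v=v_4-\lambda v_5$. Then $\iota_vS=(\phi-\lambda)E_2$, which contradicts $(*)$.

Let $B\ne E_2$. Invariance under $e_{13}$ gives $B=\langle x_1,x_3+tx_2\rangle$ for some $t$. Then the entry $(2,3)$ vanishes on $\fu$. As the codimension is at most 1, this equation defines $\fu$, and so $e_{45}\in\fu$. But $e_{45}\alpha_y=y\we x_4\notin S_0$ for $y\ne0$, a contradiction.
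\end{proof}

\section{Dimensions 8, 10 and 12}\label{SB}

Here we finish case (ii) in the proof of Theorem \ref{T2}. The tensor $N$ is not special, and we need $\dim\fp\le7,\,12,\,19$ for $n=4,\,5,\,6$ respectively. We write $E=V^*$.

\medskip\noindent
{\bf The case $n=4$.} The kernel of $N:\La^2V\to U$ is a plane. Consider the rank of the Pfaffian quadratic form on this plane.

If the rank is 0, then $\op{Ker}N=v\we H$ for a hyperplane $H$ containing $v$. Then $\dim N(H,H)=1$, so $N$ is special, which is excluded.

If the rank is 2, then $\op{Ker}N=\La^2P_1\oplus\La^2P_2$ for a splitting $V=P_1\oplus P_2$ into planes. So $\fp\subset\gl(P_1)\oplus\gl(P_2)$. The element $(1,-1)$ acts trivially on $U=P_1\ot P_2$ and therefore is not in $\fp$. Hence $\dim\fp\le7$.

If the rank is 1, there is an invariant plane $P$ with $\La^2P\subset\op{Ker}N\subset P\we V$. The image of $\op{Ker}N$ in $P\ot V/P$ is spanned by a tensor of rank 2. So the actions of $f\in\fp$ on $P$ and on $V/P$ determine each other up to adding a scalar. The hyperplane $N(P,V)\subset U$ is invariant, so $V$ also has an invariant hyperplane. Then $P$ or $V/P$ has an invariant line, and the image of $\fp$ in $\gl(P)\oplus\gl(V/P)$ has dimension at most $3+1$. The kernel of this projection lies in $\op{Hom}(V/P,P)$. It acts faithfully on $U$ through the 3-dimensional space $\op{Hom}(U/N(P,V),N(P,V))$. Again $\dim\fp\le7$.

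\medskip\noindent
{\bf The cases $n=5,6$ with $\fs=0$.} By Lemma \ref{LU}, $\dim\fp\le n+\binom n2-2$. This is $19$ for $n=6$ and $13$ for $n=5$.

Suppose that $n=5$ and $\dim\fp=13$. Then $\fz$ is the full diagonal algebra in some basis $x_1,\dots,x_5$ of $E$, and $\fu$ is spanned by 8 matrices $e_{ij}$. The space $S$ is spanned by five monomials $x_i\we x_j$, which we regard as the edges of a graph on five vertices. Since $\fz$ acts faithfully on $S$, no component of the graph is bipartite. So the graph is connected and has exactly one cycle, of odd length. No vertex is adjacent to all the others, because $N$ is not special. Three graphs remain: the pentagon, the triangle with pendant edges at two different vertices, and the triangle with an attached path of length two.

A matrix $e_{ij}$ preserves $S$ and acts non-trivially on it iff the vertex $j$ has neighbors other than $i$ and all of them are adjacent to $i$. In the three graphs there are $0$, $6$ and $5$ such ordered pairs $(i,j)$ respectively. This contradicts $\dim\fu=8$.

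\medskip\noindent
{\bf The cases $n=5,6$ with $\fs\ne0$.} By (\ref{def}) we may assume that $\delta\le2$ for $n=5$ and $\delta\le1$ for $n=6$.

Then $\fs$ is simple. Indeed, otherwise (\ref{dj}) gives $n=5$ and $\delta=2=\sum\delta_j$, so two ideals act on disjoint sets of summands $V_i$. Each of these sets has total dimension at least 3, which is impossible. Now (\ref{dj}) leaves only $\fs=\fsl_2$ and the three modules below. In each case $U\simeq V$ as $\fs$-modules, by conjugation.

\smallskip
1. $V=S^2W\oplus\C^2$. The invariants in $\La^2V$ form a line, so $U$ cannot be a quotient of $\La^2V$.

\smallskip
2. $V=2W\oplus\C$. For the hyperplane $H=2W$ we have $\La^2H=S^2W\oplus\C^3$. So $N(H,H)$ lies in the line $U^{\fs}$, and $N$ is special, which is excluded.

\smallskip
3. $V=2W\oplus\C^2$, with $\delta=1$. Suppose that $\dim\fp=20$, so that (\ref{def}) is an equality. Write $E=W_1\oplus W_2\oplus L_1\oplus L_2$, where $W_i\simeq W$ and the $L_j$ are lines. Then $\fz$ contains all operators that are scalar on each summand, and we may assume that $\fu\supset\op{Hom}(W_2,W_1)$.

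The $W$-isotypic part of $S$ is the sum of two of the four spaces $W_i\we L_j$, since these have different $\fz$-weights. The submodule $S^2W\subset\op{Hom}(W_2,W_1)$ annihilates $S^{\fs}$, because $S$ contains no copy of $S^2W$. It must act non-trivially on $S$, so the two spaces are $W_2\we L_j$ and $W_1\we L_j$ for the same $j$, say $j=1$. The projector onto $L_2$ belongs to $\fz$ and must also act non-trivially on $S$. Hence $L_1\we L_2\subset S$. Thus $S\supset L_1\we E$ and $N$ is special, a contradiction.

\smallskip
This completes the proof of Theorem \ref{T2}.

\end{document}
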